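\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
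\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ord}{\mathrm{ord}}

\title{\bf Motivic classes over a number field which \'etale cohomology
misses at infinitely many primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a smooth projective threefold $X$ over a number field such that
the map $H^5_\mot(X,\Z/p(3)) \to H^5_\et(X,\mu_p^{\otimes 3})$ has a non-trivial
kernel for all sufficiently large primes $p \equiv 2 \bmod 3$. The classes are
norms of products of complex multiplication cycles with constants. We detect
them in characteristic $p$, using localization for motivic cohomology over
Dedekind domains and a pairing of one-cycles with $H^1(\Omega^1/d\cO)$.

As an application the map from algebraic to \'etale $K_1$ of $X$ with
$\Z/p$-coefficients is not injective for the same primes. Further applications
concern unramified cohomology and integral \'etale motivic cohomology.
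\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the part of arithmetic motivic cohomology which
\'etale cohomology does not see. In Spitzweck's spectrum over a Dedekind domain
\cite{Sp} the mod-$p$ motivic complexes are glued from truncated \'etale sheaves
away from $p$ and logarithmic differentials at $p$. By the theorem of Rost and
Voevodsky \cite{Vo} the resulting map
$$\cl \colon H^i_\mot(X,\Z/p(n)) \to H^i_\et(X,\mu_p^{\otimes n})$$
is injective for $i \le n+1$ if $X$ is smooth over a field of characteristic $0$.
For a fixed smooth projective variety over a number field one might hope that in
the remaining degrees it is injective at least for almost all $p$. In weight at
most two this is a question about $\CH^2$ only, and there the conjectures of Bass
and of Bloch and Kato suggest a positive answer.

Many classes in the kernel of $\cl$ are known. The topological examples of Totaro
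\cite{To1} and the examples of Scavia and Suzuki over finitely generated fields
\cite{SS} are constructed for one prime at a time. Bloch and Esnault \cite{BE}
used ordinary reduction at $p$ to find homologically trivial cycles which are not
divisible by $p$ over an algebraically closed field. Their method was developed
in \cite{Sch2}, \cite{To2} and \cite{Sca}, and it gives varieties on which almost
all primes occur. But the field over which the \'etale class dies then depends
on $p$. For recent divisibility results in motivic cohomology see \cite{CTS} and
\cite{HS}.

We keep both the variety and the number field fixed and show that the hope fails
in weight three, in the first degree where it can. There is a smooth projective
threefold $X$ over a number field such that
$$H^5_\mot(X,\Z/p(3)) \to H^5_\et(X,\mu_p^{\otimes 3})$$
is not injective for every sufficiently large prime $p \equiv 2 \bmod 3$
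(Theorem \ref{main}). The same holds for the Quillen-Lichtenbaum map on
$K_1(X,\Z/p)$ (Theorem \ref{ktheory}). It follows that for these primes $X$
carries unramified classes of degree four which do not come from its \'etale
cohomology (Corollary \ref{unram}), and that no positive integer multiplies
$H^5_\et(X,\Z(3))$ into $H^5_\mot(X,\Z(3))$ (Corollary \ref{integral}).

Our primes are primes of non-ordinary reduction, so they are complementary to
those of \cite{BE}. The threefold is a family of abelian surfaces over a compact
Shimura curve, and the cycles are the complex multiplication cycles studied by
Schoen \cite{Sch1} and Besser \cite{Be}. If Frobenius on $H^3(\cO)$ of the special
fiber has a kernel of dimension at least two, we attach to one-cycles on this
fiber an invariant with values in the residue field. On complex multiplication
cycles it is given by a non-constant rational function on the Shimura curve
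(Proposition \ref{function}). It is unchanged by totally ramified extensions,
whereas the \'etale class of the cycle dies in such an extension (Proposition
\ref{kill}). Multiplying by a uniformizer and taking the norm brings us back to
the fixed ground field.

The invariant is suggested by the unipotent groups in logarithmic de Rham-Witt
cohomology (\cite{IR}, see also \cite{Zh}) and by the $p$-adic Abel-Jacobi map of
Gros and Suwa \cite{GS}. Its expression by a modular function is reminiscent of
the formula of Bertolini, Darmon and Prasanna \cite{BDP}. We give a direct
construction which uses none of these results.

We say plainly what is not achieved. The central open problem about these groups
is the motivic form of Bass' conjecture, which asks for finite generation on
regular schemes of finite type over $\Z$. We neither prove nor disprove it. Our
class for the prime $p$ has a non-zero residue above $p$, so it does not extend to
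the integral model, and our theorem is a more limited statement.

The paper is organized as follows. Section \ref{pairing} defines the pairing with
one-cycles. In section \ref{construction} we introduce the threefolds and compute
the pairing on their special fibers. Section \ref{etale} treats the \'etale
classes, and section \ref{comparison} proves the main theorem. Section
\ref{applications} contains the applications.

\section{Preliminaries and Notation}

For $Y$ smooth over a field or a Dedekind domain, $H^i_\mot(Y,A(n))$ denotes
motivic cohomology defined by Bloch's cycle complexes (\cite{Le}, \cite{Ge},
\cite{Sp}). Over a field the map $\cl$ is compatible with products and with the
norms $N_{L/K}$ for finite separable field extensions.

Let $K$ be a number field, $v$ a finite place with residue field $k$, and $Y$ a
projective threefold over $K$ with a smooth projective model at $v$. Let $Y_0$ be
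the special fiber. The localization sequence \cite[Theorem 1.7]{Le} gives a residue
$$\partial_v \colon H^5_\mot(Y,\Z(3)) \to \CH^2(Y_0).$$
An element of the source is represented by curves $D_i$ with rational functions
$g_i$ such that $\sum \mathrm{div}(g_i)=0$. Its residue is the sum of the divisors
of the $g_i$ on the closures of the $D_i$. Since divisors commute with norms, we
have
\begin{equation}
\label{residue}
\partial_v N_{L/K}(u \cdot z)= \sum_{w | v} \ord_w(u) \, N_{k_w/k}(z_w)
\end{equation}
for $L/K$ finite, $u \in L^*$ and $z \in \CH^2(Y_L)$. Here $z_w$ is the
specialization of $z$ at $w$ \cite[20.3]{Fu}.

For $Y$ smooth over a finite field we set $\bO_Y:=\Omega^1_Y/d\cO_Y$. The
cohomology of this sheaf and of similar ones is taken in the Zariski topology. We
write $F$ for the absolute Frobenius and $\mathbf{C}$ for the Cartier operator. On
forms of top degree $\mathbf{C}$ kills exact forms, preserves simple poles along a
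smooth divisor and commutes with the residue.

We will use the following comparison theorem.

\begin{theorem}
\label{fm}
(Fontaine-Laffaille, Fontaine-Messing, Faltings)
Let $k$ be a finite field of characteristic $p$ and let $\mathcal{Y}$ be smooth and
projective over $W(k)$ of relative dimension $d$, with $2d \le p-2$. Then the
Hodge spectral sequence of the special fiber $Y_0$ degenerates, and the Galois
module $H^j_\et(\mathcal{Y}_{\overline{\Q}_p},\F_p)$ corresponds to the
Fontaine-Laffaille module $H^j_{\mathrm{dR}}(Y_0)$, functorially in $\mathcal{Y}$.
The correspondence is exact and preserves dimensions. The inertia group acts on
the semisimplification of a direct summand through characters
$$\theta_h^{-(i_0+i_1p+\cdots+i_{h-1}p^{h-1})},$$
where $\theta_h$ is a fundamental character of order $p^h-1$ and the $i_r$ are
jumps of the Hodge filtration on the corresponding summand.
\end{theorem}

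\begin{proof}
See \cite{FM}, \cite[Theorem 5.3]{Fa} and \cite[Th\'eor\`eme 5.3]{FL}.
\end{proof}

\section{A pairing with one-cycles}
\label{pairing}

Let $k$ be a finite field of characteristic $p$ and $D$ a smooth projective curve
over $k$. The map $H^1(D,\Omega^1_D) \to H^1(D,\bO_D)$ is surjective. The trace
$\Tr_D \colon H^1(D,\Omega^1_D) \to k$ satisfies
$\Tr_D(\eta)=\Tr_D(\mathbf{C}\eta)^p$, so it factors through $H^1(D,\bO_D)$.

\begin{definition}
Let $Y$ be smooth and projective over $k$ and $\beta \in H^1(Y,\bO_Y)$. For an
integral curve $Z \subset Y$ with normalization $g \colon D \to Y$ we set
$$\lambda_\beta(Z):=\Tr_D(g^*\beta) \in k.$$
We extend $\lambda_\beta$ additively to one-cycles.
\end{definition}

Pullback along a finite map of curves multiplies the trace by the degree, and
pullback along a constant map is zero. Thus for any morphism $g \colon Y' \to Y$
of smooth projective $k$-schemes we have
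\begin{equation}
\label{projection}
\lambda_\beta(g_*Z)=\lambda_{g^*\beta}(Z).
\end{equation}

\begin{proposition}
\label{chow}
The map $\lambda_\beta$ factors through $\CH_1(Y)/p$.
\end{proposition}

\begin{proof}
The target is killed by $p$, so we only have to treat rational equivalence. By
(\ref{projection}) and resolution of singularities for surfaces we may assume that
$Y$ is a surface, and it suffices to show $\lambda_\beta(\mathrm{div}(g))=0$ when
all components of $\mathrm{div}(g)$ are smooth.

Let $D \subset Y$ be a smooth connected curve and $j$ the inclusion of its
complement. Since $d\log u \wedge da=-d(a \, d\log u)$, we have a biadditive pairing
$$j_*\cO^* \times \bO_Y \to \Omega^2_Y(D), \qquad
(u,\eta) \mapsto \mathbf{C}(d\log u \wedge \eta).$$
It sends $\cO_Y^* \times \bO_Y$ to $\Omega^2_Y$, and its residue along $D$ is
$\ord_D(u) \, \mathbf{C}(\eta|_D)$. So it pairs the first of the exact sequences
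$$0 \to \cO_Y^* \to j_*\cO^* \to \Z_D \to 0, \qquad
0 \to \Omega^2_Y \to \Omega^2_Y(D) \to \Omega^1_D \to 0$$
with $\bO_Y$ into the second. The boundary of $1 \in H^0(\Z_D)$ is the class of
$\cO(D)$, and the boundary $H^1(D,\Omega^1_D) \to H^2(Y,\Omega^2_Y)$ commutes with
traces. Hence, with a sign independent of $D$,
$$\lambda_\beta(D)=\pm \Tr_Y([\cO(D)] \cup \beta)^p.$$
The right hand side is a homomorphism on $\mathrm{Pic}(Y)$. This shows the claim.
\end{proof}

\section{The construction}
\label{construction}

\subsection{The threefolds}
\label{threefolds}

Let $\Lambda$ be a maximal order in an indefinite quaternion division algebra over
$\Q$ and $\Gamma \subset SL_2(\mathbb{R})$ its group of units of reduced norm $1$.
Let $\mathfrak{H}$ be the upper half plane. The moduli stack $\mathfrak{M}$ of
abelian surfaces with a $\Lambda$-action is a smooth proper curve away from the
discriminant of $\Lambda$, and its complex fiber is
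$[\Gamma \backslash \mathfrak{H}]$, see \cite{Bu} and \cite[Chapter 43]{Vt}.

A torsion free subgroup $\Gamma_0 \subset \Gamma$ of finite index gives a finite
\'etale cover $C$ of this stack, which is a smooth projective curve, and an
abelian scheme $f \colon X \to C$. These are defined over a number field $K$, over
which $C$ is geometrically connected. We call $X$ a \emph{Kuga threefold}.

Over $\mathfrak{H}$ the first cohomology of the family is the sum of two copies of
the standard variation of Hodge structure, equivariantly for $SL_2(\mathbb{R})$.
Therefore:
\begin{enumerate}
\item[(a)] the Kodaira-Spencer map
$\kappa \colon f_*\Omega^1_{X/C} \to \Omega^1_C \otimes R^1f_*\cO_X$ is an
isomorphism;
\item[(b)] $\cW:=R^2f_*\cO_X$ is isomorphic to the tangent bundle of $C$,
equivariantly for the normalizer of $\Gamma_0$ in $\Gamma$.
\end{enumerate}
In particular $H^3(X,\cO_X)=H^1(C,\cW)$ is dual to the space of quadratic
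differentials on $C$.

We spread $f$ out to a projective abelian scheme $\cX \to \cC$ with
$\Lambda$-action over a smooth projective curve $\cC$ over $\cO_K[1/N]$. We take
$N$ divisible by all primes less than $11$ and by the discriminants of $K$ and
$\Lambda$. We also take it so divisible that $\cC \to \mathfrak{M}$ is \'etale and
(a) and (b) hold over $\cC$.

\begin{definition}
A place $v \nmid N$ of $K$ is \emph{admissible} if the kernel of $F$ on
$H^3(X_0,\cO)$ has dimension at least $2$, where $X_0$ is the fiber of $\cX$ at $v$.
\end{definition}

The next argument follows Hecke's classical method of finding complex
multiplication from a non-real character on a space of modular forms.

\begin{proposition}
\label{example}
There is a Kuga threefold for which every place above every sufficiently large
prime $p \equiv 2 \bmod 3$ is admissible.
\end{proposition}

\begin{proof}
Take $\Lambda$ of discriminant $10$. By the formulas for the genus and the number
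of elliptic points \cite[Chapter 39]{Vt}, the group
$\overline{\Gamma}=\Gamma/\{\pm 1\}$ has signature $(0;3,3,3,3)$. Sending the four
standard elliptic generators to $1,1,1,0$ defines a map to $\Z/3$ whose kernel
$\Gamma_1$ has signature $(1;3,3,3)$. Sending the three standard elliptic
generators of $\Gamma_1$ to $1$ and the two hyperbolic ones to $0$ defines a map to
$\Z/3$ whose kernel $\Gamma_0$ is torsion free.

The central extension $\Gamma \to \overline{\Gamma}$ splits over $\Gamma_0$, since
a compact Riemann surface has a theta characteristic. The index of $\Gamma_0$ is
odd, so it splits over $\overline{\Gamma}$. We thus view
$\Gamma_0 \subset \Gamma_1$ as subgroups of $\Gamma$ and get a Kuga threefold with
an action of $\Gamma_1/\Gamma_0=\langle \sigma \rangle$. We enlarge $K$ and $N$ so
that $\sigma$ acts on $\cX$ and $K$ contains the third roots of unity.

The curve $C$ has genus $4$ and $C/\sigma$ has genus $1$. The fixed divisor $R$ of
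$\sigma$ consists of three points. At each of them there is a local coordinate $t$
with $\sigma^*t=\zeta t$, for one and the same primitive third root of unity
$\zeta$. For $r=0,1,2$ the quadratic differentials with eigenvalue $\zeta^{r+2}$
form a line bundle on $C/\sigma$, which is generated by $t^r dt^2$ near the branch
points. Its pullback to $C$ is $(\Omega^1_C)^{\otimes 2}(-rR)$, so its degree is
$4-r$. Hence the eigenvalues $\zeta^2,1,\zeta$ have multiplicities $4,3,2$ on
quadratic differentials.

So the two non-trivial eigenspaces of $\sigma$ on $H^3(X,\cO)$ have dimensions $4$
and $2$. Since $\cW$ has negative degree, $H^1(\cC,\cW)$ is locally free and
commutes with base change, and the same dimensions occur on $H^3(X_0,\cO)$. The
$p$-linear map $F$ commutes with $\sigma$. For $p \equiv 2 \bmod 3$ it therefore
sends the eigenspace of dimension $4$ to the one of dimension $2$.
\end{proof}

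Until the end of section \ref{etale} we fix a Kuga threefold and an admissible
place $v$, with residue field $k$ of characteristic $p$. Note that $p \ge 11$. We
denote the special fiber by $f \colon X_0 \to C_0$.

\subsection{The projector}
\label{projector}

Choose an isomorphism $\Lambda/p \cong M_2(\F_p)$ and let $V$ be the simple right
module. By Morita equivalence we can write
$$H^1_{\mathrm{dR}}(X_0/C_0)=\cH \otimes V, \qquad
f_*\Omega^1_{X_0/C_0}=\omega \otimes V, \qquad R^1f_*\cO=\cL \otimes V.$$
Here $\cH$ is a bundle of rank two with connection, $\omega \subset \cH$ is a line
subbundle and $\cL=\cH/\omega$. We have $\cW=\cL^2$, and (a) gives
$\omega \cong \Omega^1_{C_0} \otimes \cL$. By (b) the line bundle
$\cE:=\omega \otimes \cL$ is trivial.

Let $G \subset GL_2(\F_p)$ be the group of monomial matrices. Its order is prime to
$p$. For $g \in G$ choose a lift $\tilde{g} \in \Lambda$ and an integer
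$a_g \equiv (|G| \det g)^{-1} \bmod p$. The $\tilde{g}$ are isogenies of $\cX$ over
$\cC$, so the operator $\pi:=\sum_g a_g \tilde{g}^*$ acts on cycles, $K$-groups,
cohomology groups and higher direct images.

On the sheaves $R^jf_*\F_p$ of the generic fiber and on
$$R^jf_*\Omega^i_{X_0/C_0}=
{\textstyle\bigwedge^i}(\omega \otimes V) \otimes
{\textstyle\bigwedge^j}(\cL \otimes V)$$
the action of $\tilde{g}$ depends only on $g$. There $\pi$ is the projector for the
character $\det$ of $G$. Looking at scalar matrices and at
$V \otimes V=\mathrm{Sym}^2V \oplus \bigwedge^2V$ we find
\begin{equation}
\label{pieces}
\pi R^jf_*\Omega^i_{X_0/C_0}=
\begin{cases}
\cW & (i,j)=(0,2),\\
\cE & (i,j)=(1,1),\\
\omega^2 & (i,j)=(2,0),\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
The cup product $\langle \, , \rangle$ on $R^1f_*\Omega^1_{X_0/C_0}$ is perfect,
and $g$ multiplies it by $(\det g)^2$. So it is perfect on the summand $\cE$. We fix
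a generator $e$ of $\cE$. Then $\langle e,e \rangle \in k^*$.

The mod-$p$ cohomology groups and higher direct images used below are built from
the sheaves just considered by taking cohomology, subquotients and a bounded number
of extensions. Hence $\pi^2-\pi$ is nilpotent on them, of bounded order. For $m$
large we thus have $\pi^{2p^m}-\pi^{p^m}=(\pi^2-\pi)^{p^m}=0$, so that
$\varepsilon:=\pi^{p^m}$ is idempotent on all of them. On the special fiber we
abbreviate $R^j(\cF):=\varepsilon R^jf_*\cF$.

\begin{lemma}
\label{hodge}
We have $R^j(\Omega^1_{X_0})=R^j(\Omega^2_{X_0})=0$ for all $j$. The group
$\varepsilon H^j(X_0,\Omega^i)$ vanishes unless $(i,j)$ is $(0,3)$ or $(3,0)$.
\end{lemma}

\begin{proof}
Consider the exact sequences
$$0 \to f^*\Omega^1_{C_0} \otimes \Omega^{i-1}_{X_0/C_0} \to \Omega^i_{X_0}
\to \Omega^i_{X_0/C_0} \to 0.$$
By (\ref{pieces}), for $i=1$ and $i=2$ the $R^j(\Omega^i_{X_0})$ are the kernel and
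cokernel of the boundary maps
$$\cE \to \Omega^1_{C_0} \otimes \cW \qquad \text{and} \qquad
\omega^2 \to \Omega^1_{C_0} \otimes \cE.$$
These are induced by $\kappa$. Up to sign they are
$2\kappa \otimes \mathrm{id}_\cL$ and $\kappa \otimes \mathrm{id}_\omega$, so they
are isomorphisms. For $i=0$ the only direct image is $R^2(\cO)=\cW$, which has no
$H^0$. For $i=3$ it is $R^0(\Omega^3_{X_0}) \cong (\Omega^1_{C_0})^{\otimes 2}$,
which has no $H^1$.
\end{proof}

\subsection{The pairing on the fibers}

Frobenius on $R^1f_*\cO$ induces the Hasse invariant $h \colon F^*\cL \to \cL$. The
open subscheme $U \subset C_0$ where $h$ is invertible is the locus of ordinary
fibers. Given a local generator $l$ of $\cL$ we view $h$ as a function. Then
$w=l^2$ generates $\cW$ and $F(xw)=x^ph^2w$.

\begin{lemma}
\label{igusa}
(Igusa) The zeros of $h$ are simple. In particular $U$ is not empty.
\end{lemma}

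\begin{proof}
Frobenius embeds $F^*\cL$ as a subbundle of $\cH$, with the horizontal local
generator $F^*l$, and $h$ is the projection of this subbundle to $\cL$. Near a zero
$c$ of $h$ write $F^*l=y+h\tilde{l}$, where $\tilde{l}$ lifts $l$ and $y$ is a
section of $\omega$. Then $y$ generates $\omega$ at $c$. Applying the connection and
projecting to $\cL$ gives $\kappa(y)+dh \otimes l=0$ at $c$. Thus $dh$ does not
vanish at $c$.
\end{proof}

Let $\cQ$ be the cokernel of the map of abelian sheaves $F \colon \cW \to \cW$.

\begin{lemma}
\label{absolute}
There is an isomorphism $R^1(\bO_{X_0}) \cong \cQ$. The group $\cQ(C_0)$ has at
least $|k|^2$ elements and injects into $\cQ(U)$.
\end{lemma}

\begin{proof}
Lemma \ref{hodge} gives $R^1(\bO_{X_0}) \cong R^2(d\cO)$, and the exact sequence
$$0 \to \cO \overset{F}{\longrightarrow} \cO \longrightarrow d\cO \to 0$$
gives $R^2(d\cO)=\cQ$. The map $F$ is injective on $\cW$ and $H^0(C_0,\cW)=0$. So
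$\cQ(C_0)$ is the kernel of $F$ on $H^1(C_0,\cW)=H^3(X_0,\cO)$, and admissibility
gives the bound.

If $x$ is a rational function and $x^ph^2$ is regular at a point, then so is $x$,
because $h^2$ vanishes to order at most $2<p$. Thus a section of $\cQ$ which
vanishes generically is zero.
\end{proof}

Let $\cO'$ and $B'$ be the kernel and the image of
$d \colon \cO_{X_0} \to \Omega^1_{X_0/C_0}$, and set
$\bO':=\Omega^1_{X_0/C_0}/B'$.

\begin{lemma}
\label{relative}
There is an exact sequence of $\cO_{C_0}$-modules
$$0 \to \cE \to R^1(\bO') \to \cW/h^2\cW \to 0,$$
and the natural map $R^1(\bO_{X_0}) \to R^1(\bO')$ is injective.
\end{lemma}

\begin{proof}
The relative Frobenius identifies $\cO'$ with the structure sheaf of the pullback of
$X_0$ along the Frobenius of $C_0$. So $R^j(\cO')$ is $F^*\cW$ for $j=2$ and zero
otherwise, and the map $R^2(\cO') \to R^2(\cO)$ is $h^2$. Hence $R^1(B')=0$ and
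$R^2(B')=\cW/h^2\cW$. Together with (\ref{pieces}) this yields the exact sequence.

The kernel of $\bO_{X_0} \to \bO'$ is $f^*\Omega^1_{C_0}/d\cO'$, where $d$ is now
the absolute differential. We have to show that $R^1$ of this sheaf vanishes. Since
$R^1(f^*\Omega^1_{C_0})=0$, this means that
$$R^2(d\cO') \to \Omega^1_{C_0} \otimes \cW$$
is injective. We have $d\cO'=\cO'/\cO^p$, so the source is the quotient of
$R^2(\cO')=F^*\cW$ by the image of $R^2(\cO^p)$. If $w$ is represented by a
\v{C}ech cocycle $(w_{abc})$, a local section of $F^*\cW$ is represented by
$(x \, w_{abc}^p)$ with $x \in \cO_{C_0}$. Its image is $dx \otimes h^2w$. If this
vanishes then $x$ is a $p$-th power, and the section comes from $R^2(\cO^p)$.
\end{proof}

For a finite extension $k'/k$ and $c \in U(k')$ let $X_c$ be the fiber, an abelian
surface over $k'$, and $i_c \colon X_c \to X_0$ the natural map.

\begin{proposition}
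\label{function}
There are a class $\beta \in H^1(X_0,\bO_{X_0})$ and a non-constant function
$\phi \in \cO(U)$, whose poles on $C_0$ have order at most $2$, with the following
property. If $c \in U(k')$ and $D$ is a divisor on $X_c$ whose class in
$H^1(X_c,\Omega^1)$ is $a \cdot e(c)$, then
$$\lambda_\beta(i_{c*}D)=\tr_{k'/k}(a \, \phi(c)).$$
\end{proposition}

\begin{proof}
By Lemmas \ref{absolute} and \ref{relative} we have an injection
$\cQ(C_0) \to \cE(U)$. Its image consists of sections $s$ such that $h^2s$ is
regular on $C_0$. Thus $s \mapsto \langle s,e \rangle$ gives at least $|k|^2$
distinct functions with poles of order at most $2$. Since $C_0$ is geometrically
connected, at most $|k|$ of them are constant. Choose $s$ such that
$\phi:=\langle s,e \rangle$ is not constant.

As $C_0$ is a curve, the corresponding section of $R^1f_*\bO_{X_0}$ lifts to a class
$\beta$. Restriction of forms to $X_c$ factors through $\bO'$, so $i_c^*\beta$ is
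the image of $s(c) \in H^1(X_c,\Omega^1)$. By (\ref{projection}) we get
$$\lambda_\beta(i_{c*}D)=\tr_{k'/k} \langle s(c),a \, e(c) \rangle,$$
which is the claim.
\end{proof}

\subsection{The cycles}

We fix $\beta$ and $\phi$ as in Proposition \ref{function}. For an abelian scheme
$A$ and a symmetric homomorphism $\psi \colon A \to A^\vee$ we denote by $\cN_\psi$
the pullback of the Poincar\'e bundle along $(\mathrm{id},\psi)$. Over a field its
N\'eron-Severi class is $2\psi$.

\begin{lemma}
\label{special}
There are a finite extension $k'/k$, a point $c \in U(k')$ and a symmetric
homomorphism $\psi \colon X_c \to X_c^\vee$ such that the divisor class
$D=\varepsilon \, c_1(\cN_\psi)$ satisfies $\lambda_\beta(i_{c*}D) \ne 0$.
\end{lemma}

\begin{proof}
The function $\phi$ has a pole of order prime to $p$, so the cover $y^p-y=\phi$ of
$U$ is geometrically irreducible. By the Weil bound it has fewer than $p \, |U(k')|$
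points over any sufficiently large $k'$. We choose such a $k'$ of odd degree over
$k$. Then there is a $c \in U(k')$ with $\tr_{k'/\F_p}\phi(c) \ne 0$, and in
particular $\tr_{k'/k}\phi(c) \ne 0$.

A simple ordinary abelian variety over a finite field has a commutative
endomorphism ring \cite[Theorem 7.2]{Wa}. Since $\Lambda$ acts on $A:=X_c$, this
surface is isogenous over $k'$ to the square of an ordinary elliptic curve. Hence
$\NS(A_{\bar{k}})$ has rank $4$, and all homomorphisms $A \to A^\vee$ are defined
over $k'$. The group $\NS(A_{\bar{k}})/p$ injects into
$H^1_\et(A_{\bar{k}},\Omega^1_{\log})$. As $A$ is ordinary, the latter is an
$\F_p$-form of the four-dimensional space $H^1(A_{\bar{k}},\Omega^1)$
\cite[(7.3), (7.4)]{BK}. Thus the classes of the $\cN_\psi$ span $H^1(A,\Omega^1)$.

We can therefore choose $\psi$ such that $D$ has the class $a \, e(c)$ with
$0 \ne a \in k'$. Now $a^2 \langle e,e \rangle$ is the reduction of the integer
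$D \cdot D$, so $a^2 \in k$. Since $[k':k]$ is odd we get $a \in k$. Proposition
\ref{function} gives $\lambda_\beta(i_{c*}D)=a \, \tr_{k'/k}\phi(c) \ne 0$.
\end{proof}

\begin{proposition}
\label{lift}
There are a finite extension $K'/K$, a place $v'$ of $K'$ which is unramified over
$v$ with residue field $k'$, and a class $z \in \varepsilon \CH^2(X_{K'})$ such that
$$\lambda_\beta(N_{k'/k}(z_{v'})) \ne 0.$$
\end{proposition}

\begin{proof}
Take $k'$, $c$ and $\psi$ from Lemma \ref{special}. The Serre-Tate canonical lift of
$X_c$ to $W(k')$ is functorial and commutes with duality \cite[V.3]{Me}. So the
action of $\Lambda$ and the homomorphism $\psi$ lift, and with them $\cN_\psi$.
Since $\cC \to \mathfrak{M}$ is \'etale, the canonical lift is the fiber of $\cX$ at
a point of $\cC(W(k'))$ lifting $c$.

The ring $W(k')$ is the completion of an unramified extension of the henselization
of $\cO_K$ at $v$. By Artin approximation \cite[Theorem 1.12]{Ar}, the pair
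$(c,\cN_\psi)$ also lifts to this henselian ring. Hence it lifts to a pair
$(\tilde{c},\cN)$ over the local ring of a number field $K'$ at a place $v'$ as in
the statement. Let $z$ be the push forward to $X_{K'}$ of $\varepsilon \, c_1(\cN)$.
Pullback by isogenies commutes with this push forward, so
$z \in \varepsilon \CH^2(X_{K'})$. By construction $N_{k'/k}(z_{v'})=i_{c*}D$.
\end{proof}

\section{The \'etale classes}
\label{etale}

Set $T:=\varepsilon H^3_\et(X_{\overline{K}},\mu_p^{\otimes 2})$.

\begin{lemma}
\label{inertia}
We have $\varepsilon H^j_\et(X_{\overline{K}},\F_p)=0$ for $j \ne 3$. The trivial
character of the inertia group at $v$ does not occur in the semisimplification
of $T$.
\end{lemma}

\begin{proof}
Theorem \ref{fm} applies, since $v$ is unramified over $p$ and $p \ge 11$. By Lemma
\ref{hodge} the summand $\varepsilon H^j_{\mathrm{dR}}(X_0)$ vanishes for $j \ne 3$,
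and for $j=3$ its Hodge filtration jumps only at $0$ and $3$. This gives the first
claim.

On inertia the cyclotomic character is $\theta_h^{1+p+\cdots+p^{h-1}}$. So the
characters on $T$ have the form $\theta_h^n$ with $n=\sum_{r<h} n_rp^r$ and
$n_r \in \{2,-1\}$. The integer $n$ is prime to $p$, hence non-zero, and
$$|n| \le 2(p^h-1)/(p-1)<p^h-1.$$
Thus $\theta_h^n \ne 1$.
\end{proof}

By the Hochschild-Serre spectral sequence we obtain for every finite extension $L/K$
a natural isomorphism
\begin{equation}
\label{hs}
\varepsilon H^4_\et(X_L,\mu_p^{\otimes 2}) \cong H^1(L,T).
\end{equation}

\begin{proposition}
\label{kill}
Let $K'/K$ be finite, $v'$ a place unramified over $v$ and $\gamma \in H^1(K',T)$.
Then there is a finite extension $L/K'$ such that $\gamma_L=0$ and $L$ has a place
above $v'$ with the same residue field as $v'$.
\end{proposition}

\begin{proof}
Let $P$ be a $T$-torsor with class $\gamma$. Let $\Delta$ and $I$ be the images of a
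decomposition group at $v'$ and of its inertia subgroup in the finite group of
affine transformations of $P$. The group $I$ is an extension of a cyclic group of
order prime to $p$ by a normal $p$-subgroup. By the Schur-Zassenhaus theorem this
subgroup has a complement $\langle \tau \rangle$, unique up to conjugation in $I$.
Hence $\Delta=I \cdot \Delta_1$, where $\Delta_1$ is the normalizer of
$\langle \tau \rangle$ in $\Delta$.

By Lemma \ref{inertia} the linear part of $\tau$ does not have the eigenvalue $1$.
So $\tau$ has exactly one fixed point $x \in P$, and $\Delta_1$ fixes $x$. Let $L$
be the field of definition of $x$. Then $\gamma_L=0$. The stabilizer of $x$ in the
decomposition group surjects onto the Galois group of the residue field, which gives
the required place.
\end{proof}

\section{The comparison map}
\label{comparison}

\begin{theorem}
\label{general}
Let $X$ be a Kuga threefold over $K$ and $v$ an admissible place of residue
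characteristic $p$. Then there is a class $\xi \in H^5_\mot(X,\Z(3))$ which is not
divisible by $p$ and whose image in $H^5_\et(X,\mu_p^{\otimes 3})$ is zero.
\end{theorem}

\begin{proof}
Take $K'$, $v'$, $k'$ and $z$ from Proposition \ref{lift}. The mod-$p$ \'etale class
of $z$ lies in the image of $\varepsilon$. By (\ref{hs}) and Proposition \ref{kill}
there is a finite extension $L/K'$ such that $\cl(z_L)=0$, with a place $w$ above
$v'$ whose residue field is $k'$. Choose $u \in L^*$ which is a uniformizer at $w$
and a unit at all other places above $v$. Set
$$\xi:=N_{L/K}(u \cdot z_L).$$
Then $\cl(\xi)=N_{L/K}(\cl(u) \cup \cl(z_L))=0$. On the other hand (\ref{residue})
gives $\partial_v\xi=N_{k'/k}(z_{v'})$, so $\lambda_\beta(\partial_v\xi) \ne 0$. By
Proposition \ref{chow} the class $\xi$ is not divisible by $p$.
\end{proof}

\begin{theorem}
\label{main}
There is a smooth projective geometrically connected threefold $X$ over a number
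field such that
$$\cl \colon H^5_\mot(X,\Z/p(3)) \to H^5_\et(X,\mu_p^{\otimes 3})$$
is not injective for every sufficiently large prime $p \equiv 2 \bmod 3$.
\end{theorem}

\begin{proof}
The group $H^5_\mot(X,\Z(3))/p$ embeds into the source. So the claim follows from
Proposition \ref{example} and Theorem \ref{general}.
\end{proof}

\section{Further applications}
\label{applications}

In this section $X$ is the threefold of Proposition \ref{example} and
$p \equiv 2 \bmod 3$ is a sufficiently large prime.

\subsection{Algebraic $K$-theory}

We write $K^\et_*(\_,\Z/p)$ for \'etale, or equivalently Bott inverted, $K$-theory
with $\Z/p$-coefficients. It is a module over algebraic $K$-theory and has compatible
transfers.

\begin{theorem}
\label{ktheory}
The map $K_1(X,\Z/p) \to K_1^\et(X,\Z/p)$ is not injective.
\end{theorem}

\begin{proof}
For $L/K$ finite consider Thomason's spectral sequence \cite[Theorem 4.1]{Th}
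$$H^i_\et(X_L,\mu_p^{\otimes j}) \Rightarrow K^\et_{2j-i}(X_L,\Z/p).$$
Its filtration has bounded length, so we may take the exponent $m$ in section
\ref{projector} so large that $\varepsilon$ is idempotent on the abutment. The field
$L$ has $p$-cohomological dimension $2$. By Lemma \ref{inertia} the
$\varepsilon$-part of the spectral sequence is thus concentrated in degrees
$3 \le i \le 5$. The differentials raise $i$ by at least $3$, so
$$\varepsilon K_0^\et(X_L,\Z/p) \cong H^1(L,T),$$
naturally in $L$.

With the notation of the proof of Proposition \ref{lift}, let $y \in K_0(X_{K'})$ be
the push forward of $\varepsilon([\cN]-1)$. Choose $L$ by Proposition \ref{kill} so
that the \'etale class of $y_L$ vanishes, and choose $u$ as in the proof of Theorem
\ref{general}. Then $\Xi:=N_{L/K}(u \cdot y_L) \in K_1(X)$ maps to zero in
$K_1^\et(X,\Z/p)$.

The boundary of $\Xi$ in $K_0(X_0)$ is $\pm i_{c*}\varepsilon([\cN_\psi]-1)$. This
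class is supported in codimension two, with underlying cycle $\pm i_{c*}D$. The
additive map $c_1^2-2c_2 \colon K_0(X_0) \to \CH^2(X_0)$ sends it to
$\pm 2 \, i_{c*}D$ \cite[15.3]{Fu}, on which $\lambda_\beta$ does not vanish. So
$\Xi$ is not divisible by $p$, and its image in $K_1(X,\Z/p)$ is non-zero.
\end{proof}

\subsection{Unramified and \'etale motivic cohomology}

Let $\rho \colon X_\et \to X_{\mathrm{Zar}}$ be the canonical map of sites.

\begin{corollary}
\label{unram}
The map $H^4_\et(X,\mu_p^{\otimes 3}) \to H^4_{\mathrm{nr}}(X,\mu_p^{\otimes 3})$ is
not surjective.
\end{corollary}

\begin{proof}
The target is $H^0(X,R^4\rho_*\mu_p^{\otimes 3})$. Since
$\Z/p(3) \cong \tau_{\le 3}R\rho_*\mu_p^{\otimes 3}$ by \cite{Vo}, the cokernel of the
map is the kernel of the map in Theorem \ref{main}.
\end{proof}

\begin{corollary}
\label{integral}
The cokernel of $H^5_\mot(X,\Z(3)) \to H^5_\et(X,\Z(3))$ contains an element of order
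$p$. In particular it does not have finite exponent.
\end{corollary}

\begin{proof}
The map is injective because $\Z(3) \cong \tau_{\le 4}R\rho_*\Z(3)_\et$ (\cite{Vo},
\cite[Theorem 1.2]{Ge}). The class $\xi$ of Theorem \ref{general} vanishes in
$H^5_\et(X,\mu_p^{\otimes 3})$, so its image in $H^5_\et(X,\Z(3))$ has the form
$p\eta$. If $\eta$ came from $H^5_\mot(X,\Z(3))$, then $\xi$ would be divisible by
$p$ there. Hence $\eta$ has order $p$ in the cokernel.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} M. Artin, Algebraic approximation of structures over complete local
rings, Publ. Math. IH\'ES 36 (1969).

\bibitem{BDP} M. Bertolini, H. Darmon, K. Prasanna, Generalized Heegner cycles and
$p$-adic Rankin $L$-series, Duke Math. J. 162 (2013).

\bibitem{Be} A. Besser, CM cycles over Shimura curves, J. Algebraic Geom. 4 (1995).

\bibitem{BE} S. Bloch, H. Esnault, The coniveau filtration and non-divisibility for
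algebraic cycles, Math. Ann. 304 (1996).

\bibitem{BK} S. Bloch, K. Kato, $p$-adic \'etale cohomology, Publ. Math. IH\'ES 63
(1986).

\bibitem{Bu} K. Buzzard, Integral models of certain Shimura curves, Duke Math. J. 87
(1997).

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene, S. Schreieder, Divisibility phenomena in
motivic Bloch-Ogus theory, arXiv:2605.22494.

\bibitem{Fa} G. Faltings, Crystalline cohomology and $p$-adic Galois-representations,
in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem{FL} J.-M. Fontaine, G. Laffaille, Construction de repr\'esentations
$p$-adiques, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).

\bibitem{FM} J.-M. Fontaine, W. Messing, $p$-adic periods and $p$-adic \'etale
cohomology, Contemp. Math. 67 (1987).

\bibitem{Fu} W. Fulton, Intersection theory, second edition, Springer, 1998.

\bibitem{Ge} T. Geisser, Motivic cohomology over Dedekind rings, Math. Z. 248 (2004).

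\bibitem{GS} M. Gros, N. Suwa, Application d'Abel-Jacobi $p$-adique et cycles
alg\'ebriques, Duke Math. J. 57 (1988).

\bibitem{HS} T. Hiranouchi, R. Sugiyama, Divisibility and torsion in higher Chow
groups over arithmetic fields, arXiv:2609.11178.

\bibitem{IR} L. Illusie, M. Raynaud, Les suites spectrales associ\'ees au complexe de
de Rham-Witt, Publ. Math. IH\'ES 57 (1983).

\bibitem{Le} M. Levine, Techniques of localization in the theory of algebraic cycles,
J. Algebraic Geom. 10 (2001).

\bibitem{Me} W. Messing, The crystals associated to Barsotti-Tate groups, Lecture
Notes in Math. 264, Springer, 1972.

\bibitem{Sca} F. Scavia, Varieties over $\overline{\Q}$ with infinite Chow groups
modulo almost all primes, J. London Math. Soc. 110 (2024).

\bibitem{SS} F. Scavia, F. Suzuki, Non-injectivity of the cycle class map in
continuous $\ell$-adic cohomology, Forum Math. Sigma 11 (2023).

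\bibitem{Sch1} C. Schoen, Complex multiplication cycles on elliptic modular
threefolds, Duke Math. J. 53 (1986).

\bibitem{Sch2} C. Schoen, Complex varieties for which the Chow group mod $n$ is not
finite, J. Algebraic Geom. 11 (2002).

\bibitem{Sp} M. Spitzweck, A commutative $\mathbb{P}^1$-spectrum representing motivic
cohomology over Dedekind domains, M\'em. Soc. Math. Fr. 157 (2018).

\bibitem{Th} R. Thomason, Algebraic $K$-theory and \'etale cohomology, Ann. Sci.
\'Ecole Norm. Sup. 18 (1985).

\bibitem{To1} B. Totaro, Torsion algebraic cycles and complex cobordism, J. Amer.
Math. Soc. 10 (1997).

\bibitem{To2} B. Totaro, Complex varieties with infinite Chow groups modulo 2, Ann. of
Math. 183 (2016).

\bibitem{Vo} V. Voevodsky, On motivic cohomology with $\Z/l$-coefficients, Ann. of
Math. 174 (2011).

\bibitem{Vt} J. Voight, Quaternion algebras, Graduate Texts in Math. 288, Springer,
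2021.

\bibitem{Wa} W. Waterhouse, Abelian varieties over finite fields, Ann. Sci. \'Ecole
Norm. Sup. 2 (1969).

\bibitem{Zh} Y. Zhang, Higher dimensional dominoes in de Rham-Witt cohomology,
arXiv:2607.26323.

\end{thebibliography}

\end{document}
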